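\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\ad}{ad}
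\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the algebraic relations among parametrized multiple series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara, and Onozuka proved that the linear part of the Kawashima relation gives all the linear relations among Igarashi's parametrized multiple series. We prove that it generates all their algebraic relations. We then study Igarashi's two-parameter series, whose diagonal is the one-parameter series, along an arbitrary irreducible algebraic curve in the parameter plane. We prove that a cyclic sum formula generates all the algebraic relations on the curve if and only if the curve is not in an explicit list of lines.
\end{abstract}

\maketitle

\section{Introduction}

Igarashi's parametrized multiple series (PMS) \cite{Iga11,Iga12} are the sums
\[
\zeta^{\mathrm{PMS}}(k_1,\dots,k_r;\alpha)\coloneqq\sum_{0\le m_1<\cdots<m_r}\frac{(\alpha)_{m_1}}{m_1!}\,\frac{m_r!}{(\alpha)_{m_r}}\,\frac{1}{(m_1+\alpha)^{k_1}\cdots(m_r+\alpha)^{k_r}},
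\]
where the $k_i$ are positive integers, $k_r>1$, $\Re\alpha>0$, and $(\alpha)_m=\Gamma(\alpha+m)/\Gamma(\alpha)$. Their values at $\alpha=1$ are the multiple zeta values (MZVs). Igarashi found that the cyclic sum formula \cite{HO03} and the Ohno relation persist for every $\alpha$, and Hirose, Murahara, and Onozuka \cite{HMO21} then identified all the linear relations.

To state their result, put $\fH\coloneqq\Q\langle x,y\rangle$, $\fH^1\coloneqq\Q+y\fH$, and $z_k\coloneqq yx^{k-1}$. Let $\phi$ be the automorphism\footnote{The definition of $\phi$ is misprinted in the introduction of the arXiv version of \cite{HMO21}; its proofs use the map given here.} of $\fH$ with $\phi(x)=x+y$ and $\phi(y)=-y$. The harmonic product $\ast$ on $\fH^1$ has unit $1$ and satisfies
\[
z_ku\ast z_lv=z_k(u\ast z_lv)+z_l(z_ku\ast v)+z_{k+l}(u\ast v).
\]
Define a linear map $L_\alpha$ on $y\fH x$ by $L_\alpha(z_{k_1}\cdots z_{k_r})\coloneqq\zeta^{\mathrm{PMS}}(k_1,\dots,k_r;\alpha+1)$. The main theorem of \cite{HMO21} is
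\begin{equation}\label{eq:HMO}
\bigcap_{\Re\alpha>-1}\ker L_\alpha=\operatorname{span}_\Q\{\phi(w_1\ast w_2)x\mid w_1,w_2\in y\fH\}.
\end{equation}
The right-hand side is the linear part of the Kawashima relation \cite{Kaw09}.

Take an indeterminate $T_w$ for each word $w\in y\fH x$, and extend the notation linearly in $w$. Our first result extends \eqref{eq:HMO} to relations of any degree, with coefficients depending on $\alpha$, under a weaker hypothesis.

\begin{thm}\label{thm:main1}
For $P\in\C[\alpha][T]$, the following are equivalent.
\begin{enumerate}
\item The substitution $T_w=L_\alpha(w)$ annihilates $P$ for all $\alpha$ with $\Re\alpha>-1$.
\item It annihilates $P$ for infinitely many real $\alpha\ge0$.
\item $P$ lies in the ideal generated by $T_{\phi(w_1\ast w_2)x}$ with $w_1,w_2\in y\fH$.
\end{enumerate}
\end{thm}

Thus no polynomial relation among MZVs extends to the PMS unless it follows from the linear part of the Kawashima relation.

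The PMS form the diagonal of a two-parameter family, also studied in \cite{Iga12}. For $\Re a,\Re b>-1$, put
\[
L_{a,b}(z_{k_1}\cdots z_{k_r})\coloneqq\sum_{0\le m_1<\cdots<m_r}\frac{(b+1)_{m_1}}{m_1!}\,\frac{m_r!}{(b+1)_{m_r+1}}\,\frac{m_r+a+1}{(m_1+a+1)^{k_1}\cdots(m_r+a+1)^{k_r}},
\]
so that $L_{\alpha,\alpha}=L_\alpha$. These functions are meromorphic on $\C^2$, with poles only on the lines $a\in\Z_{<0}$ and $b\in\Z_{<0}$ (Lemma \ref{lem:log}). For any other irreducible algebraic curve $C\subset\C^2$, let $\cR(C)\subset\C(C)[T]$ be the ideal of polynomials annihilated by the substitution $T_w=L_{a,b}(w)|_C$. For a word $u=u_1\cdots u_k$ containing both $x$ and $y$, put
\[
\Cyc(u)\coloneqq\sum_{i=1}^k\bigl(\epsilon(u_i)\,T_{yu_{i+1}\cdots u_ku_1\cdots u_{i-1}x}+(b-a)\,T_{yu_{i+1}\cdots u_ku_1\cdots u_ix}\bigr),
\]
where $\epsilon(x)=1$ and $\epsilon(y)=-1$. For $a=b$, the equation $\Cyc(u)=0$ is the usual cyclic sum formula. Our second result is as follows.

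\begin{thm}\label{thm:main2}
The ideal $\cR(C)$ contains every $\Cyc(u)$. It is generated by these elements if and only if $C$ is none of the lines
\begin{equation}\label{eq:lines}
a=\gamma,\quad b=\gamma\quad(\gamma\in\C),\qquad a-b=n,\quad a+b=n,\quad 2a-b=n,\quad a-2b=n\quad(n\in\Z).
\end{equation}
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item The $\Cyc(u)$ generate all the algebraic relations over $\C(a,b)$ among the two-variable functions $L_{a,b}(w)$.
\item If $C$ is not in the list \eqref{eq:lines} and $b-a$ is not constant on $C$, then the functions $L_{a,b}(w)|_C$, for words $w\in y\fH x$, are linearly independent over $\C$.
\end{enumerate}
\end{cor}

Remark \ref{rem} describes $\cR(C)$ also when $a-b$ is an integer, and when $a$ or $b$ is a non-integral constant. On the other lines in \eqref{eq:lines}, we exhibit additional relations but do not determine a full set of generators.

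We now indicate the closest earlier work. Cyclic sum formulas for other series with two or three parameters appear in \cite{Iga22,KY24}; the main point of Theorem \ref{thm:main2} is the absence of further relations. Lemma \ref{lem:log} is a two-parameter form of \cite[Lemma 5]{HMO21}, which was deduced there from \cite{KXY21}. Lemma \ref{lem:indep} is a version of the independence theorem for Hurwitz MZVs of Joyner \cite{Joy10} and Bouillot \cite{Bou14}. The idea of Lemma \ref{lem:key}, that quotients of values of a connection matrix preserve algebraic relations, comes from Etingof's work on $q$-difference equations \cite{Eti95}. In our setting, a general curve carries no difference equation, and growth estimates take its place. Related iterated integrals with complex exponents are studied in \cite{HS26}, and the gamma function at algebraic arguments in \cite{DP25}.

\section{Proofs of the main theorems}

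\subsection{A logarithmic derivative}
Put $A\coloneqq\C\langle\langle x,y\rangle\rangle$, let $\fm$ be the ideal generated by $x$ and $y$, and put $\cU\coloneqq1+\fm$. We write $\langle f,u\rangle$ for the coefficient of a word $u$ in $f$. The closed span of the commutators is $[A,A]=[x,A]+[y,A]$. Limits and estimates are coefficientwise, and scalars are extended to fields of functions without a change of notation. A \emph{polynomial} on $A$ or $\cU$ is a polynomial in finitely many coefficients, so a statement about one polynomial can be checked modulo a power of $\fm$.

Let $\delta$ be the derivation of $A$ with $\delta x=\delta y=1$. For invertible $u$, put $\Theta(u)\coloneqq\delta(u)u^{-1}$. Then $\Theta$ kills scalars, and
\[
\Theta(uv)=\Theta(u)+u\Theta(v)u^{-1}.
\]
Set $\ba\coloneqq a-x$, $\bb\coloneqq b-y$, and $\bc\coloneqq\bb-\ba$; note that $\delta\bc=0$. We study the series
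\[
W\coloneqq\sum_{u:\text{ word}}L_{a,b}(yux)\,u,\qquad\Omega\coloneqq W\bc.
\]

With $\omega_x(t)=dt/t$ and $\omega_y(t)=dt/(1-t)$, termwise integration gives Igarashi's formula \cite[Lemma 2.2]{Iga12}
\begin{equation}\label{eq:int}
L_{a,b}(yu_1\cdots u_kx)=\int_{0<t_0<\cdots<t_{k+1}<1}\Bigl(\frac{t_0}{t_{k+1}}\Bigr)^a\Bigl(\frac{1-t_{k+1}}{1-t_0}\Bigr)^b\omega_y(t_0)\prod_{j=1}^k\omega_{u_j}(t_j)\;\omega_x(t_{k+1}).
\end{equation}
Put $\sigma_y(v)=1/(1+e^{-v})$ and $\sigma_x=1-\sigma_y$. The substitution $t_j=\sigma_y(v_j)$ yields
\begin{equation}\label{eq:laplace}
L_\alpha(yux)=\int_0^\infty e^{-\alpha\tau}h_u(\tau)\,d\tau
\end{equation}
for $u=u_1\cdots u_k$, where
\[
h_u(\tau)=\tau^k\int_{\mathbb R}\int_{0<\theta_1<\cdots<\theta_k<1}\sigma_y(v)\sigma_x(v+\tau)\prod_{j=1}^k\sigma_{u_j}(v+\theta_j\tau)\,d\theta\,dv.
\]
This function is holomorphic for $|\Im\tau|<\pi$, and $0\le h_u(\tau)\le\tau^{k+1}/(e^\tau-1)$ for $\tau>0$.

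Let $H_0$ be the $\cU$-valued solution of $H_0'=-(x/t+y/(1-t))H_0$ on $\C\setminus[0,\infty)$ such that $H_0(-r)=(1+O(1/r))r^{y-x}$ as $r\to+\infty$. Then $H\coloneqq(-t)^a(1-t)^{-b}H_0$ satisfies
\[
H'=\Bigl(\frac{\ba}{t}+\frac{\bb}{1-t}\Bigr)H.
\]
Using the boundary values of $H$ from above, we can rewrite \eqref{eq:int} as
\[
W=\int_0^1f(t)\frac{dt}{t},\qquad f(t)\coloneqq\int_0^tH(s)H(t)^{-1}\frac{ds}{1-s}.
\]
Finally, put
\[
R_n\coloneqq\Bigl(1-\frac{x}{n+a}\Bigr)^{-1}\Bigl(1-\frac{y}{n+b}\Bigr),\qquad F\coloneqq\lim_{n\to\infty}R_1\cdots R_n\,n^{y-x}.
\]
The limit exists locally uniformly for $a,b\notin\Z_{<0}$, because $(n-1)^{x-y}R_nn^{y-x}=1+O(n^{-3/2})$.

\begin{lem}\label{lem:log}
The series $W$ is meromorphic on $\C^2$, with poles only where $a$ or $b$ is a negative integer. We have $\Omega=\Theta(F)$ and, with $\psi=\Gamma'/\Gamma$,
\begin{equation}\label{eq:trace}
\Omega\equiv\psi(1+\bb)-\psi(1+\ba)\pmod{[A,A]}.
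\end{equation}
\end{lem}

\begin{proof}
First let $a,b\ge0$. Write $p=1+\ba$ and $q=1+\bb$, and let a subscript $+$ denote the substitution $(a,b)\mapsto(a+1,b+1)$. Integrating the derivative of $sH(s)/(1-s)$ over $(0,t)$ gives the first of the identities
\[
\frac{1-t}{t}\,pf+qf_+=1,\qquad f_+'=\frac1{1-t}-f_+\Bigl(\frac pt+\frac q{1-t}\Bigr),
\]
and the second follows from the definition of $f$. Together they give $qf_+'=(pfq-qf_+p)/t$. We have $f_+(0)=0$. Since $f$ grows at most like a power of $\log(1-t)$ as $t\to1$, we also have $qf_+(1)=1$. Integration therefore yields
\[
pWq=1+qW_+p,
\]
which provides the meromorphic continuation.

Now $pq^{-1}\bc=\bc q^{-1}p$, the element $R_1$ is a scalar multiple of $p^{-1}q$, and
\[
\Theta(R_1)=p^{-1}-p^{-1}q^{-1}p=p^{-1}q^{-1}\bc.
\]
Hence $\Omega=\Theta(R_1)+R_1\Omega_+R_1^{-1}$. With $P_n=R_1\cdots R_n$, iteration gives
\[
\Omega=\Theta(P_n)+P_n\,\Omega(a+n,b+n)\,P_n^{-1}.
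\]
The coefficients of $P_n^{\pm1}$ are bounded by powers of $\log n$. By \eqref{eq:int} and \eqref{eq:laplace}, we have $0\le W(a+n,b+n)\le W(n,n)=O(1/n)$. Since $\delta(n^{y-x})=0$, we obtain $\Omega=\lim\Theta(P_n)=\Theta(F)$. Lastly,
\[
\Theta(P_n)\equiv\sum_{m=1}^n\bigl((m+\ba)^{-1}-(m+\bb)^{-1}\bigr)\pmod{[A,A]},
\]
which gives \eqref{eq:trace}. Both identities extend by analytic continuation.
\end{proof}

\begin{lem}\label{lem:onto}
Let $\fn\subset\fm$ be a closed graded Lie subalgebra and put $\fd=\delta\fn$. Let $u\in\cU$, and suppose that $[\fn,\fd]\subset\fd$ and $[\fn,\Theta(u)]\subset\fd$. Then $\Theta(\exp(\fn)u)=\Theta(u)+\fd$.
\end{lem}

\begin{proof}
The formula
\[
\Theta(e^vu)=\sum_{n\ge0}\frac{(\ad v)^n}{(n+1)!}\,\delta v+e^{\ad v}\Theta(u)
\]
gives one inclusion. It also shows that $\Theta(e^vu')\equiv\Theta(u')+\delta v\pmod{\fm^{n+1}}$ for every $u'\in\cU$, if $v$ is homogeneous of degree $n+1$. Thus any element of $\Theta(u)+\fd$ can be reached degree by degree.
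\end{proof}

To compute $\delta\fn$, we use the following observation. If $\delta$ is locally nilpotent on a vector space, and an operator $\delta'$ on that space satisfies $\delta\delta'-\delta'\delta=1$, then $\delta$ is surjective. Indeed,
\begin{equation}\label{eq:weyl}
f=\delta\sum_{n\ge0}\frac{(-1)^n}{(n+1)!}(\delta')^{n+1}\delta^nf.
\end{equation}
Taking $\delta'f=xf$ on $\C\langle x,y\rangle$ gives $\delta A=A$. Since $\delta$ commutes with $\ad x$ and $\ad y$, it follows that
\begin{equation}\label{eq:deltaAA}
\delta[A,A]=[A,A].
\end{equation}

\subsection{Proof of Theorem \ref{thm:main1}}
In this subsection, $a=b=\alpha$. The elements $p_k\coloneqq x^{k-1}(x-y)$, $k\ge1$, are free topological generators of the algebra $B\coloneqq\C+A(x-y)$. We pair $B$ with $\fH^1$ by letting $(f,z_{k_1}\cdots z_{k_r})$ be the coefficient of $p_{k_1}\cdots p_{k_r}$ in $f$. Rewriting $W$ in the variables $x$ and $x-y$, we find
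\begin{equation}\label{eq:phi}
(\Omega,w)=-L_\alpha(\phi(w)x)\qquad(w\in y\fH).
\end{equation}

The harmonic product is dual to the coproduct of $B$ for which $p(v)\coloneqq1+\sum_kp_kv^k$ is group-like. Write $\log p(v)=\sum_k\ell_kv^k$. The $\ell_k$ are primitive free generators of $B$. Hence the space of primitive elements
\[
\fp=\{f\in B\mid(f,1)=0,\ (f,y\fH\ast y\fH)=0\}
\]
is the completed free Lie algebra on the $\ell_k$, and $\exp\fp$ is the group of characters of $(\fH^1,\ast)$; see \cite[Chapters 1 and 3]{Reu93}.

Since $\delta p(v)=v^2p'(v)$, we have $\delta\ell_k=(k-1)\ell_{k-1}$. Let $\partial$ be the derivation with $\partial\ell_k=\ell_{k+1}$. Then $\delta\partial-\partial\delta$ is multiplication by $r$ on Lie polynomials of length $r$ in the $\ell_k$. By \eqref{eq:weyl}, $\delta\fp=\fp$, and Lemma \ref{lem:onto} gives
\begin{equation}\label{eq:thetap}
\Theta(\exp\fp)=\fp.
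\end{equation}
Moreover, $R_n=p(1/(n+\alpha))$ and $n^{y-x}=\exp(-\ell_1\log n)$, so $F\in\exp\fp$.

\begin{lem}\label{lem:indep}
The functions $F_w\coloneqq(F,w)$, for words $w\in\fH^1$, are linearly independent over $\C(\alpha)$.
\end{lem}

\begin{proof}
Suppose that $\sum_wc_wF_w=0$ is a nontrivial relation. Choose it so that the largest depth $r$ (number of letters $y$) is minimal, and then so that the number of words of depth $r$ is minimal. Clearly $r\ge1$. Normalize one coefficient of depth $r$ to be $1$. From $F(\alpha)=R_1F(\alpha+1)$, we get
\[
F_{z_kw}(\alpha)=F_{z_kw}(\alpha+1)+(\alpha+1)^{-k}F_w(\alpha+1).
\]
Subtracting the relation at $\alpha+1$ from that at $\alpha$ gives a relation among the $F_w(\alpha+1)$ with coefficients
\[
c_w(\alpha)-c_w(\alpha+1)+\sum_kc_{z_kw}(\alpha)(\alpha+1)^{-k}.
\]
These all vanish by minimality. Thus the $c_w$ of depth $r$ are constant, and $c_w(\alpha+1)-c_w(\alpha)$ has exactly one pole for some $w$ of depth $r-1$. This is impossible for a rational function $c_w$: its two extreme poles in a class modulo $\Z$ produce two distinct poles of the difference.
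\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By the harmonic product, every polynomial over $\C(\alpha)$ agrees on $\exp\fp$ with a linear form $g\mapsto(g,w)$, where $w\in\C(\alpha)\otimes\fH^1$. By Lemma \ref{lem:indep}, a polynomial vanishing at $F$ therefore vanishes on $\exp\fp$. Lemma \ref{lem:log} and \eqref{eq:thetap} now show that a polynomial over $\C(\alpha)$ vanishes at $\Omega$ if and only if it vanishes on the linear space $\fp$. Since $w\mapsto\phi(w)x$ is a bijection $y\fH\to y\fH x$, formula \eqref{eq:phi} gives the equivalence of (1) and (3).

It remains to show that (2) implies (1). Let $\Phi(\alpha)$ be the result of the substitution in $P$. The functions that are real analytic on $[0,\infty)$ and of polynomial growth form a class closed under convolution. Hence, by \eqref{eq:laplace}, $\alpha^{-N}\Phi(\alpha)$ is the Laplace transform of such a function $h$ when $N>\deg_\alpha P$. If $\Phi\ne0$, then $h$ has a nonzero Taylor series at $0$. Watson's lemma gives $\Phi(\alpha)\sim c\alpha^m$ as $\alpha\to+\infty$, with $c\ne0$ and $m\in\Z$. As $\Phi$ is holomorphic for $\Re\alpha>-1$, it has only finitely many zeros in $[0,\infty)$.
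\end{proof}

\subsection{Beta integrals}
We attach the indices $0,1,2$ to the points $0,1,\infty$ and put
\[
(s_0,s_1,s_2)\coloneqq(a,-b,b-a),\qquad(x_0,x_1,x_2)\coloneqq(-x,y,x-y),\qquad\bs_i\coloneqq s_i+x_i.
\]
Thus $\bs_i$ is the residue of $H'H^{-1}dt$ at the point with index $i$. Write $\ee(s)\coloneqq\exp(2\pi\sqrt{-1}\,s)$. We call a meromorphic function of $s=(s_0,s_1,s_2)$ on the plane $s_0+s_1+s_2=0$ \emph{tame} if, for some $N$, it is
\[
O\Bigl((1+|s|)^N\max_i\bigl(1+\dist(s_i,\Z)^{-1}\bigr)^N\Bigr).
\]
The tame functions form a ring containing $\cot\pi s_i$ and all $\psi^{(n)}(s_i)$.

\begin{lem}\label{lem:beta}
There are $\cU$-valued functions $U_k,U_k^\vee$ with tame coefficients and constants $g_k,g_k'\in\cU$, for $k=0,1,2$, with the following properties. Put
\[
\Delta_k\coloneqq g_k\,\frac{\sin\pi\bs_k}{\sin\pi s_k}\,g_k',
\]
and let $\{i,j,k\}=\{0,1,2\}$.
\begin{enumerate}
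\item $U_k^\vee=U_i\Delta_j=U_j\Delta_i$.
\item The poles of $U_k$ lie on the lines $s_i\in\Z_{\le0}$, $s_j\in\Z_{\le0}$, and $s_k\in\Z_{\ge0}$. Those of $U_k^\vee$ lie on the lines $s_i\in\Z_{\ge0}$, $s_j\in\Z_{\ge0}$, and $s_k\in\Z_{\le0}$.
\item $\Omega=\Theta(U_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma_0=(1,\infty)$, $\gamma_1=(-\infty,0)$, and $\gamma_2=(0,1)$. Denote by $H^\pm$ the boundary values of $H$ from above and below, and put
\[
I_k\coloneqq\int_{\gamma_k}H^+\frac{dt}{1-t},\qquad U_k\coloneqq I_k/\langle I_k,1\rangle.
\]
The three integrals converge on the nonempty open set $\Re s_0>-1$, $\Re s_1>0$, $\Re s_2>0$. Expansion at the endpoints continues $I_k$ meromorphically, with poles only on $s_i\in\Z_{\le0}$ and $s_j\in\Z_{\le0}$. Up to nowhere vanishing entire factors, the constant terms of $I_0,I_1,I_2$ are
\[
\frac{\Gamma(s_1)\Gamma(s_2)}{\Gamma(-s_0)},\qquad\frac{\Gamma(1+s_0)\Gamma(s_2)}{\Gamma(1-s_1)},\qquad\frac{\Gamma(1+s_0)\Gamma(s_1)}{\Gamma(1-s_2)}.
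\]
This proves (2) for $U_k$.

On $\gamma_k$ we have $H^-=H^+M_k$, where $M_k$ is the product of a nonzero scalar $\mu_k$ and an element of $\cU$ independent of $s$. The intervals $\gamma_i$ and $\gamma_j$ meet at the point with index $k$, so $M_iM_j^{-1}$ is a local monodromy there. It is conjugate to $\ee(\pm\bs_k)$ by an element of $\cU$ independent of $s$. Hence
\[
\Delta_k\coloneqq\frac{M_i-M_j}{\mu_i-\mu_j}=\frac{M_iM_j^{-1}-1}{\mu_i/\mu_j-1}\cdot\frac{M_j}{\mu_j}
\]
has the stated form. Cauchy's theorem in the two half-planes gives $\sum_kI_k=0$ and $\sum_kI_kM_k=0$. Thus $I_i(M_i-M_k)=-I_j(M_j-M_k)$. Dividing by the constant term, we get $U_i\Delta_j=U_j\Delta_i$, and we define $U_k^\vee$ as this common value. A polar line of $U_k^\vee$ must be polar for both expressions. This proves (1) and the rest of (2).

Next consider
\begin{equation}\label{eq:J}
I_1(a,b)=\int_0^\infty r^a(1+r)^{-b-1}H_0(-r)\,dr\qquad(\Re a>-1,\ \Re(b-a)>0).
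\end{equation}
Integration by parts gives
\begin{equation}\label{eq:contig}
(1+\ba)I_1(a,b)=(1+\bb)I_1(a+1,b+1).
\end{equation}
Hence $U_1(a,b)=R_1\cdots R_nU_1(a+n,b+n)$. For $b>a>0$, the substitution $r=n\rho$ and dominated convergence give
\[
n^{\bc}I_1(a+n,b+n)\longrightarrow\int_0^\infty e^{-1/\rho}\rho^{-\bc-1}d\rho=\Gamma(\bc).
\]
Therefore $U_1=F\,\Gamma(\bc)/\Gamma(b-a)$. Since $\delta\bc=0$, (3) follows from Lemma \ref{lem:log}.

It remains to check tameness. Put $n_0=\lceil4+2|a|+2|b|\rceil$. The coefficients of $R_1\cdots R_{n_0}n_0^{y-x}$ satisfy the tame bound by the trivial estimate. For $n>n_0$, we have $(n-1)^{x-y}R_nn^{y-x}-1=O(n_0n^{-3/2})$ uniformly, and this difference lies in $\fm$. So the coefficients of the remaining product are bounded by powers of $n_0$, and $F$ has tame coefficients. The same holds for $\Gamma(\bc)/\Gamma(b-a)$ and $\Delta_k^{\pm1}$, whose coefficients are polynomials in the $\psi^{(n)}(s_2)$ and in $\cot\pi s_k$, respectively. By (1), it holds for all six functions.
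\end{proof}

\subsection{Restriction to a curve}\label{ss:curve}
Throughout this subsection, we assume that
\begin{equation}\label{eq:generic}
\text{none of the $s_i$ and none of the $s_i-s_j$ $(i\ne j)$ is identically an integer on $C$.}
\end{equation}
Choose a branch of $C$ at infinity, with local parameter $1/z$. Then
\[
s_i=\lambda_iz^d+O(|z|^{d-1}),
\]
where $d\ge1$, $\lambda=(\lambda_0,\lambda_1,\lambda_2)\ne0$, and $\sum\lambda_i=0$. All functions are now regarded as meromorphic functions of $z$ for large finite $|z|$. Such a function is \emph{small} on a sector if, for large $|z|$, it is holomorphic there and is $O(\exp(c|z|^{d-1/2}))$ for some $c$. Let $K$ be the field of quotients of functions that are small on the whole plane. It contains $\C(C)$.

Put $\xi_i\coloneqq\ee(s_i)$. There are two cases.
\begin{itemize}
\item[(I)] $\lambda$ is proportional to a primitive integer vector $(m_0,m_1,m_2)$. Choose integers $n_i$ with $\sum n_im_i=1$, and put $\sigma=\sum n_is_i$. Then $r_i\coloneqq s_i-m_i\sigma$ is $O(|z|^{d-1})$, and $\xi_i=\kappa_i\ee(\sigma)^{m_i}$ with $\kappa_i\coloneqq\ee(r_i)\in K$. Let $\Xi\coloneqq\{\ee(\sigma)\}$.
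\item[(II)] Otherwise, let $\Xi\coloneqq\{\xi_0,\xi_1\}$. For later use, put $(m_0,m_1,m_2)\coloneqq(2,3,-5)$, $r_i\coloneqq0$, and $\kappa_i\coloneqq1$.
\end{itemize}
In both cases, $\sum m_i=0$ and $\kappa_0\kappa_1\kappa_2=1$. We write $K(U)$ for the field generated over $K$ by the coefficients of $U$.

\begin{lem}\label{lem:exp}
For some $k$, the set $\Xi$ is algebraically independent over $K(U_k)$, and also over $K(U_k^\vee)$.
\end{lem}

\begin{proof}
Choose $\theta$ so that $\Re(\lambda_ie^{\sqrt{-1}\theta})\ne0$ whenever $\lambda_i\ne0$. After replacing $\theta$ by $\theta+\pi$ if necessary, exactly one of the three real parts is negative. Let $k$ be its index. For small $\eta>0$, consider the sector
\[
S=\{z\mid|d\arg z-\theta|\le\pi/2+\eta\}.
\]
As $z\to\infty$ in $S$, the distance from $s(z)$ to the lines listed for $U_k$ in Lemma \ref{lem:beta} (2) tends to infinity. The only exceptions are the lines belonging to an index $l$ with $\lambda_l=0$, and there is at most one such index.

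Let $f$ be a coefficient of $U_k$. Put $g=f\sin^N(\pi s_l)$, with $N$ large, if $l$ exists, and put $g=f$ otherwise. By tameness, $g$ has no pole along $s_l\in\Z$. Thus, for large $z\in S$, it is holomorphic on the disc $\{s(z)+v(1,1,-2)\mid|v|\le1\}$. This disc contains a concentric circle on which all $s_i$ stay at a distance from $\Z$ bounded below by an absolute constant. The tame bound on that circle and the maximum principle show that $g$ is small on $S$. Since $\sin\pi s_l\in K^\times$, every element of $K(U_k)$ is a quotient of functions that are small on $S$.

An algebraic dependence of $\Xi$ over $K(U_k)$ would therefore give a relation $\sum_jf_jE_j=0$. Here the $f_j$ are nonzero and small on $S$, and the $E_j$ are distinct monomials in $\Xi$. In the coordinate $t=z^d$, we have
\[
E_j=\exp\bigl(\nu_jt+O(|t|^{1-1/d})\bigr)
\]
with distinct constants $\nu_j$. The image of $S$ has opening greater than $\pi$. Hence it contains a closed half-plane, far from the origin, whose boundary has a direction $v$ for which the numbers $\Re(\nu_jv)$ are distinct. Let $\Re(\nu_1v)$ be the largest. By the relation, $f_1=O(e^{-c|t|})$ for some $c>0$ on the boundary half-line with direction $v$.

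Move the half-plane to $\Re t\ge0$ by a rotation and a translation. Multiply $f_1$ by $\exp(-(1+t)^\rho)$, where $1-1/(2d)<\rho<1$. The result $h$ is bounded and holomorphic on the closed half-plane, and
\[
\int_{\mathbb R}\frac{\log|h(\sqrt{-1}\,\tau)|}{1+\tau^2}\,d\tau=-\infty.
\]
For a nonzero bounded holomorphic function, this integral is finite \cite[Chapter III]{Koo88}. So $f_1=0$, a contradiction. For $U_k^\vee$, use $\theta+\pi$ in place of $\theta$.
\end{proof}

The next lemma is purely algebraic.

\begin{lem}\label{lem:lie}
Let $\mathcal A$ be the free associative algebra on $X,Y$ over a field of characteristic $0$. Let $\fl$ be the Lie subalgebra generated by all $X^n$ and $Y^n$ with $n\ge1$. Then $[\fl,\fl]=[\mathcal A,\mathcal A]$.
\end{lem}

\begin{proof}
Let $\mathsf l$ and $\mathsf r$ be left and right multiplication by $X$, so that $\ad X^n=\mathsf l^n-\mathsf r^n$. The $n$ polynomials $(\mathsf l-\mathsf r)^j(\mathsf l^{n-j}-\mathsf r^{n-j})$, $0\le j<n$, vanish to distinct orders on $\mathsf l=\mathsf r$. They therefore span all the homogeneous polynomials of degree $n$ divisible by $\mathsf l-\mathsf r$. Consequently $[X,\mathcal E]\subset[\fl,\fl]$, where $\mathcal E$ is the span of $1$ and the elements $X^ifX^j$ with $f\in\fl$ and $i,j\ge0$. Note that $X\mathcal E\subset\mathcal E$.

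Denote homogeneous components by subscripts. We prove by induction on $n$ that $\mathcal A_n\subset\mathcal E$, that the same holds with $X$ and $Y$ interchanged, and that $[\mathcal A,\mathcal A]_{n+1}\subset[\fl,\fl]$. The case $n=0$ is trivial. For $n\ge1$, the induction hypothesis shows that $\mathcal E$ contains $X\mathcal A_{n-1}$ and $[\mathcal A,\mathcal A]_n$, and it also contains $Y^n$. Every word of length $n$ other than $Y^n$ has a cyclic rotation beginning with $X$. Hence $\mathcal A_n\subset\mathcal E$, and so $[X,\mathcal A_n]\subset[\fl,\fl]$. By symmetry, $[Y,\mathcal A_n]\subset[\fl,\fl]$. These two spaces span $[\mathcal A,\mathcal A]_{n+1}$.
\end{proof}

Put $\fn_l\coloneqq[A,A]+x_l\C[[x_l]]$. This Lie algebra is stable under conjugation by $\cU$.

\begin{lem}\label{lem:key}
There is an index $l\in\{0,1\}$ with $m_l\ne0$ such that every polynomial over $K$ that vanishes at $U_1$ vanishes on $\exp(\fn_l)U_1$.
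\end{lem}

\begin{proof}
We work modulo an arbitrary power of $\fm$. Take $k$ as in Lemma \ref{lem:exp}, and let $\cI$ be the ideal of polynomials on $\cU$ over $K$ that vanish at $U_k$. For $v\in\fm$ with coefficients in $K$, put
\[
\partial_vP(u)\coloneqq\frac{d}{d\varepsilon}P(u+\varepsilon uv)\Big|_{\varepsilon=0}.
\]
Then $\fG\coloneqq\{v\mid\partial_v\cI\subset\cI\}$ is a Lie algebra over $K$.

\emph{Step 1: the connection matrix.}
Lemma \ref{lem:beta} (1) gives $U_k^\vee=U_i\Delta_j$ and $U_i\Delta_k=U_k\Delta_i$. Thus
\[
U_k^\vee=U_k\Pi,\qquad\Pi\coloneqq\Delta_i\Delta_k^{-1}\Delta_j.
\]
The coefficients of $\Delta_n^{\pm1}$ are polynomials in $(\xi_n-1)^{-1}$. Let $\Pi(Z)$ be obtained from $\Pi$ by replacing each $\xi_n$ with $\kappa_nZ^{m_n}$, where $Z$ is an indeterminate. This is well defined, since $m_n=0$ implies $\kappa_n\ne1$ by \eqref{eq:generic}. By Lemma \ref{lem:exp}, this replacement preserves polynomial identities in the $\xi_n^{\pm1}$ and $(\xi_n-1)^{-1}$ with coefficients in $K(U_k)$. The same is true for $K(U_k^\vee)$.

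Let $P\in\cI$. Then $P(U_k^\vee\Pi^{-1})=0$, and hence $P(U_k^\vee\Pi(Z')^{-1})=0$ for an indeterminate $Z'$. Substitute $U_k^\vee=U_k\Pi$ and make the replacement once more. We obtain
\begin{equation}\label{eq:stable}
P\bigl(U_k\,\Pi(Z)\,\Pi(Z')^{-1}\bigr)=0.
\end{equation}

\emph{Step 2: isolated poles.}
Call an index $l$ \emph{isolated} if $m_l\ne0$ and there is $Z_0\in K^\times$ such that $\kappa_nZ_0^{m_n}=1$ holds for $n=l$ only. We claim that at least two indices are isolated.

For $m_l\ne0$, the equation $\kappa_lZ^{m_l}=1$ has $|m_l|$ distinct roots $\ee((\nu-r_l)/m_l)$, $\nu\in\Z$, in $K$. A common root of two of the three equations is a root of all three. There is at most one such root, because $(m_0,m_1,m_2)$ is primitive. If there is none, every $l$ with $m_l\ne0$ is isolated, and there are at least two such $l$.

Suppose that there is a common root. In case (I), $m_n=0$ would then imply $\xi_n=1$, and $m_n=m_{n'}$ would imply $\xi_n=\xi_{n'}$. Both are excluded by \eqref{eq:generic}. So, in either case, the $m_n$ are nonzero and distinct. As their sum is $0$, at least two of them have absolute value at least $2$. These indices are isolated, which proves the claim.

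\emph{Step 3: elements of $\fG$.}
Let $l$ be isolated, and put $Z=Z_0\,\ee(\eta/m_l)$ with a formal variable $\eta$. Then $\kappa_lZ^{m_l}=\ee(\eta)$. By the form of $\Delta_l$, we have
\[
\Pi(Z)=G_1\,(1+x_l/\eta)^{\pm1}\,G_2,
\]
where $G_1,G_2\in\cU$ have coefficients in $K[[\eta]]$. Differentiate \eqref{eq:stable} with respect to $\eta$ and put $Z'=Z$. This shows that every Laurent coefficient of $v(\eta)\coloneqq\frac{d\Pi(Z)}{d\eta}\Pi(Z)^{-1}$ lies in $\fG$.

Give $x$, $y$, and $\eta$ degree $1$. Then $(1+x_l/\eta)^{\pm1}$ has degree $0$, while $G_1-1$ and $G_2-1$ have only terms of positive degree. The product rule gives
\[
v(\eta)=\pm\sum_{n\ge1}(-x_l)^n\eta^{-n-1}+(\text{terms of degree at least }0).
\]
Modulo $[A,A]$, the remainder is $\frac{dG_1}{d\eta}G_1^{-1}+\frac{dG_2}{d\eta}G_2^{-1}$, which has no pole. The coefficient of $\eta^{-n-1}$ thus shows that, for every $n\ge1$,
\begin{equation}\label{eq:lead}
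\fG\ \text{ contains an element of }\ x_l^n+\bigl(\fm^{n+1}\cap[A,A]\bigr).
\end{equation}

Any two of $x_0,x_1,x_2$ are free generators of $A$. By Step 2, \eqref{eq:lead}, and Lemma \ref{lem:lie}, each nonzero homogeneous element of $[A,A]$ is the lowest term of an element of $[\fG,\fG]$. Since $[\fG,\fG]\subset[A,A]$, descending induction on the degree gives $[\fG,\fG]=[A,A]$. By \eqref{eq:lead} again, $\fG\supset\fn_l$ for every isolated $l$. We fix an isolated $l\in\{0,1\}$.

\emph{Step 4: passage to $U_1$.}
The operator $\partial_v$ is locally nilpotent, and $(\exp\partial_v)P(u)=P(ue^v)$. Hence every element of $\cI$ vanishes on $U_k\exp(\fn_l)$. By Lemma \ref{lem:beta} (1), $U_1=U_k\Pi_1$ with $\Pi_1=\Delta_1\Delta_k^{-1}$, whose coefficients lie in $K(\Xi)$.

Let $P$ be a polynomial over $K$ with $P(U_1)=0$. The polynomial $u\mapsto P(u\Pi_1)$ vanishes at $U_k$. By Lemma \ref{lem:exp}, it is a $K(\Xi)$-linear combination of elements of $\cI$. Thus $P$ vanishes on $U_k\exp(\fn_l)\Pi_1=\exp(\fn_l)U_1$.
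\end{proof}

\subsection{Proofs of Theorem \ref{thm:main2} and Corollary \ref{cor}}
Put
\[
\fg\coloneqq[A,A]+\C[[x]]+\C[[y]].
\]
This space is the common zero set of the linear forms $f\mapsto\sum_{i=1}^k\langle f,u_{i+1}\cdots u_ku_1\cdots u_i\rangle$, where $u=u_1\cdots u_k$ contains both letters. The value of this form at $\Omega=W\bc$ is $\Cyc(u)$ evaluated at $T_w=L_{a,b}(w)$. So $\Cyc(u)\in\cR(C)$ by \eqref{eq:trace}.

If $C$ is not the diagonal, then $W\mapsto W\bc$ is an invertible linear substitution over $\C(C)$, compatible with truncation. In that case, the $\Cyc(u)$ generate $\cR(C)$ if and only if
\begin{equation}\label{eq:dense}
\text{every polynomial over $\C(C)$ that vanishes at $\Omega$ vanishes on $\fg$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Suppose first that $C$ is not in the list \eqref{eq:lines}. Then \eqref{eq:generic} holds. Let $P$ be a polynomial over $\C(C)$ with $P(\Omega)=0$. By Lemma \ref{lem:beta} (3) and Lemma \ref{lem:key}, $P\circ\Theta$ vanishes on $\exp(\fn_l)U_1$. By \eqref{eq:deltaAA}, we have $\delta\fn_l=[A,A]+\C[[x_l]]$. Lemma \ref{lem:onto} then shows that $P$ vanishes on $\Omega+[A,A]+\C[[x_l]]$.

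If $l=1$, this set is
\begin{equation}\label{eq:affine}
-\psi(1+a-x)+[A,A]+\C[[y]]
\end{equation}
by \eqref{eq:trace}. By H\"older's theorem \cite{Hol87}, $\Gamma$ satisfies no algebraic differential equation over the field of rational functions. Thus the $\psi^{(n)}(1+a)$, $n\ge1$, are algebraically independent over $\C(a)$. Since $a$ is not constant on $C$, they remain so over the algebraic extension $\C(C)$. Hence $P$ vanishes on $\fg$. For $l=0$, the same argument applies with $\psi(1+b-y)$. This proves \eqref{eq:dense}.

Conversely, we find an additional relation on each line in \eqref{eq:lines}.

On the diagonal, the $\Cyc(u)$ are linear forms that are homogeneous in the length of $w$. For $w$ of length $5$, there are at most four independent ones, since there are four cyclic words of length $4$ containing both letters. The degree $4$ part of $\fp$ has the basis $\ell_4$, $[\ell_1,\ell_3]$, $[\ell_1,[\ell_1,\ell_2]]$. So \eqref{eq:phi} gives $8-3=5$ independent linear relations of this length.

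On the other lines, we show that \eqref{eq:dense} fails. The coefficients of $1,x,y$ are independent coordinates on $\fg$, and
\[
\langle\Omega,1\rangle=\psi(1+b)-\psi(1+a),\qquad\langle\Omega,x\rangle=\psi'(1+a),\qquad\langle\Omega,y\rangle=-\psi'(1+b).
\]
If $a$ or $b$ is constant, or if $a-b\in\Z$, then one of these lies in $\C(C)$. If $a+b\in\Z$, the reflection formula shows that $\langle\Omega,1\rangle$ and $\langle\Omega,x\rangle-\langle\Omega,y\rangle$ differ from $\pi\cot\pi a$ and $\pi^2+(\pi\cot\pi a)^2$, respectively, by rational functions. They are therefore algebraically dependent.

The lines $2a-b\in\Z$ and $a-2b\in\Z$ remain. Condition \eqref{eq:dense} says that, for every $N$, the coefficients of $W$ of degree less than $N$ have transcendence degree $\dim(\fg+\fm^N)/\fm^N$ over $\C(C)$. The substitution $t_j\mapsto1-t_{k+1-j}$ in \eqref{eq:int} shows that these transcendence degrees are unchanged when $a$ and $b$ are interchanged. Next, \eqref{eq:J} gives $I_1(a,b)=I_1(a,b+1)+I_1(a+1,b+1)$. Together with \eqref{eq:contig}, this yields $I_1(a,b+1)=(1+\bb)^{-1}\bc\,I_1(a,b)$. Applying $\Theta$, we obtain
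\begin{equation}\label{eq:shift}
(1+\bb)\,W(a,b+1)\,(1+\bc)=1+\bc\,W(a,b)\,(1+\bb).
\end{equation}
Hence the transcendence degrees are the same on all the lines $2a-b\in\Z$, and it suffices to treat $b=2a+1$.

Put $\tilde x=2x-y$, and let $\iota$ be the automorphism of $A$ with $\iota(\tilde x)=-\tilde x$ and $\iota(y)=y$. The function $G(r)=H_0(-r)H_0(-1)^{-1}$ satisfies
\[
dG=\frac12\Bigl(-\tilde x+\frac{r-1}{r+1}\,y\Bigr)G\,\frac{dr}{r},\qquad G(1)=1,
\]
so $G(1/r)=\iota(G(r))$. The measure $r^a(1+r)^{-2a-2}dr$ is invariant under $r\mapsto1/r$. By \eqref{eq:J}, the series $V\coloneqq U_1H_0(-1)^{-1}$ is therefore fixed by $\iota$. Applying $\delta$ to the differential equation and the normalization of $H_0$ gives $\delta H_0(-r)=\log(1+1/r)H_0(-r)$. Thus $\Omega=\Theta(V)+\log2$.

In the variables $\tilde x,y$, we have $\delta=\partial_{\tilde x}+\partial_y$, where each of these derivations sends its own variable to $1$ and the other to $0$. The even and odd parts of $\Omega$ under $\iota$ are then
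\[
\Omega^+=\partial_y(V)V^{-1}+\log2,\qquad\Omega^-=\partial_{\tilde x}(V)V^{-1}.
\]
Since $\partial_{\tilde x}$ and $\partial_y$ commute, we obtain the quadratic relations
\[
\partial_y\Omega^--\partial_{\tilde x}\Omega^+=[\Omega^+,\Omega^-].
\]
The element $[y^2,\tilde x]\in\fg$ does not satisfy them. So \eqref{eq:dense} fails, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Write a relation in terms of $\Omega$ and clear denominators, obtaining a polynomial over $\C[a,b]$. By \eqref{eq:dense}, it vanishes on $\fg$ for all $(a,b)$ on each line $b-a=\gamma\notin\Z$. Hence it vanishes on $\fg$ for all $(a,b)$.

(2) Let $f$ be a linear form over $\C$, involving finitely many coefficients, with $f(W)=0$ on $C$. By \eqref{eq:dense}, $f$ kills $\fg\bc^{-1}$. We have
\[
\bc^{-1}=\sum_{j\ge0}(-x_2)^j(b-a)^{-j-1},
\]
and $b-a$ is not constant. So $f$ kills $\fg x_2^j$ for all $j\ge0$. Since $u[x,x_2]v\equiv[vu,x]x_2\pmod{[A,A]}$, it kills the two-sided ideal generated by $[x,x_2]$. It also kills every $x^ix_2^j$. Thus $f=0$.
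\end{proof}

\begin{rem}\label{rem}
The proofs determine $\cR(C)$ on two further families of lines.

If $a$ is a non-integral constant, then \eqref{eq:generic} holds and $m_0=0$. So $l=1$ in Lemma \ref{lem:key}, and $\cR(C)$ is the ideal of the affine space \eqref{eq:affine}. It is generated by the $\Cyc(u)$ together with the evaluations $\langle\Omega,x^n\rangle=(-1)^{n+1}\psi^{(n)}(1+a)/n!$ for $n\ge1$. The case where $b$ is a non-integral constant is symmetric.

If $b-a=n\in\Z_{>0}$, then \eqref{eq:shift} expresses $W(a,a+n)$ as an explicit affine function of $W(a,a)$ over $\C(a)$. Hence $\cR(C)$ is the ideal of the image, under this affine map, of the linear space defined by the linear part of the Kawashima relation. The case $n<0$ follows by interchanging $a$ and $b$.
\end{rem}

\end{document}
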